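\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\ex}{\mathbb E}
\newcommand{\pr}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\ngl}{\mathfrak n}
\newcommand{\e}{\varepsilon}
\newcommand{\La}{\Lambda}
\newcommand{\tT}{\widetilde T}
\newcommand{\tK}{\widetilde K}
\newcommand{\tL}{\widetilde L}
\newcommand{\step}[1]{\par\medskip\noindent{\bf #1}\\}

\begin{document}

\title{The individual degree counts in transient\\ duplication divergence models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Barbour and Lo proved a central limit theorem for the logarithm of the degree, under the expected degree distribution of a transient duplication--divergence graph. For the same class of graphs, we prove an almost sure local limit theorem. It gives the number of vertices of each single degree in the graph itself, uniformly over a range of degrees that includes large deviations. The formula contains a random log-periodic factor, and it implies an almost sure central limit theorem with a rate. For the basic model, we show that the factor is almost surely not constant, that the rate is optimal, and that the upper end of the range cannot be raised.
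\end{abstract}

\noindent{\bf Keywords:} Duplication--divergence graph, empirical degree distribution, local limit theorem, log-periodic oscillation.

\medskip\noindent{\bf Subject classification:} 05C80; 60F15, 60J28, 92C42

\section{Introduction}

In a duplication--divergence (DD) graph, every new vertex is an imperfect copy of an old one. In the basic model \cite{bhan,chung,vazquez}, the vertex to be copied is picked uniformly. With probability $q$, the copy is joined to all of its neighbours. Otherwise the copy is thinned, and is joined to each of them independently with probability $p$. We write $N_{m,k}$ for the number of vertices of degree $k$ when the graph has $m$ vertices.

The expectations $\ex N_{m,k}$ can be studied by way of a birth--catastrophe process, which follows the degree of a tagged vertex. For $q=0$, Hermann and Pfaffelhuber \cite{HP16} showed that almost all vertices become isolated if $pe^p\le1$. For $p<1/e$, the degree distribution of the remaining vertices has a limit \cite{jordan}, whose tail follows a power law \cite{jacquet}. In the transient case $pe^p>1$, the proportion of isolated vertices converges almost surely to a random limit \cite{HP21}, and the other vertices typically have large degrees. Barbour and Lo \cite[Theorems 4.1 and 6.5]{BL} showed, for a wide class of thinning rules, that the logarithm of such a degree is asymptotically normal under the \emph{expected} degree distribution.

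Less is known about the degrees in a single realization of the transient graph. Frieze, Turowski and Szpankowski \cite{FTS} prove concentration bounds for the maximal and average degrees, and ask for an asymptotic formula for the whole distribution. For a variant in which a copy may be linked to its parent, Dey, Maitra, Manthripragada and Terlov \cite{DMMT1,DMMT2} obtain a law of large numbers for the degree counts when $pe^p<1$, and Gaussian fluctuations when $p<1/4$. When $pe^p>1$, they identify the growth exponent of a typical degree. Simulations of that variant for large $p$ show degree distributions that differ widely between realizations \cite{bhat}.

We have two aims here. One is to find the almost sure asymptotics of $N_{m,k}$ itself, for each individual $k$, under the assumptions made on the graph in \cite{BL}. The other is to see for which $k$ the resulting formula is true. One might expect it to hold whenever the count that it predicts grows as a power of $m$. This turns out to be false in general, and we determine the exact upper threshold for the basic model.

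Several of our tools come from earlier work. The continuous time embedding is that of \cite{jordan}. The logarithm of a tagged degree is known from \cite[Section 3]{BL} to stay near a moving lattice, and this is the source of the periodicity below. Backward martingales are used for degree counts in \cite{DMMT1}. Deducing local limit theorems from the convergence of complex transforms is the method of Biggins \cite{biggins}; see also \cite{KMS}. That method does not apply directly here, because the logarithms of consecutive degrees are polynomially close, and because one duplication changes many degrees at once. Most of the paper is concerned with these two difficulties.

\subsection{Model and results}

We use the generalized DD model of \cite[Section 1.1]{BL}. Let $G_{m_0}$ be a fixed simple graph with $m_0$ vertices and at least one edge. To obtain $G_{m+1}$ from $G_m$, pick a vertex uniformly. If it has degree $j$, join a new vertex to a uniformly chosen $i$-subset of its neighbours, where $i\in\{0,\dots,j\}$ is drawn with probability
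\[
 K(j,i):=q_j\one\{i=j\}+(1-q_j)\pi_{ji}.
\]
Here $q_j\in[0,1]$, and $\Pi_j=(\pi_{ji},\,0\le i\le j)$ is a probability distribution. Fix $0<p<1$ and $0\le q<1$, and set $\beta:=1-q$, $\alpha:=q+\beta p$ and $\ell:=\log(1/p)$. The assumptions of \cite{BL} can be written as
\begin{equation}\label{ass}
 \sum_i iK(j,i)=\alpha j,\qquad |q_j-q|+\sum_i\pi_{ji}(i/j-p)^2\le Cj^{-\gamma},\qquad j\ge1,
\end{equation}
for some $\gamma\in(0,1]$. The basic model has $q_j=q$, $\Pi_j={\rm Bi}(j,p)$ and $\gamma=1$. Throughout, we assume \eqref{ass} and the transience condition $\nu:=\alpha-\beta\ell>0$.

Define
\[
 \La(z):=\alpha z+q+\beta p^z,\qquad z\in\mathbb C,
\]
so that $\La(0)=1$, $\La'(0)=\nu$ and $\La''(0)=\beta\ell^2=:\sigma^2$. On $\R$, the function $\La$ is strictly convex, and $\La(\theta)>\max\{0,\alpha\theta\}$ for $\theta\ge-1$. For $1\le k<e^{\alpha t}$, let $\theta_{t,k}$ solve $\La'(\theta)=t^{-1}\log k$, and put
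\begin{equation}\label{mu}
 \mu(t,k):=k^{-1-\theta_{t,k}}e^{\La(\theta_{t,k})t}=\min_{\theta\in\R}k^{-1-\theta}e^{\La(\theta)t}.
\end{equation}
Let $\theta_+$ be the supremum of those $\theta>-1$ for which
\begin{equation}\label{plus}
 \La(\theta)-(1+\theta)\La'(\theta)>0\quad\text{and}\quad \La(\theta)-\alpha(\theta+\tfrac12)>0 .
\end{equation}
Both expressions decrease strictly in $\theta>-1$, and $1<\theta_+<\infty$. At $\theta=\theta_{t,k}$, the first condition says that $\mu(t,k)$ is exponentially large in $t$. The second prevents the descendants of the oldest vertices from accumulating on a few degrees. It is the stronger of the two if, for instance, $q=0$ and $p<\sqrt{2/e}$.

Our main result, Theorem~\ref{LLT}, states that there are a number $\theta_-<0$ and a random continuous function $\Psi\ge0$, periodic with period $\ell$ in its second argument, such that, almost surely,
\begin{equation}\label{main}
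 N_{m,k}=\frac{\mu(t,k)}{\sqrt{2\pi\La''(\theta_{t,k})\,t}}\Bigl\{\Psi(\theta_{t,k},\log k-\alpha t)+O(1/t)\Bigr\},\qquad t:=\log m,
\end{equation}
uniformly for $\theta_{t,k}$ in compact subsets of $(\theta_-,\theta_+)$. The mean of $\Psi(\theta,\cdot)$ over a period is strictly positive. The degrees covered are those between $m^{\La'(\theta_-)+\e}$ and $m^{\La'(\theta_+)-\e}$, for any $\e>0$, and they account for all but a polynomially small fraction of the non-isolated vertices. In Corollary~\ref{CLT}, we deduce that the central limit theorem of \cite{BL} holds almost surely for the empirical distribution, with error $O((\log m)^{-1/2})$.

Section~\ref{s2} contains estimates for the tagged process, and Section~\ref{s3} contains almost sure bounds for the graph. In Section~\ref{s4}, they are combined to show that nearby degrees have nearly equal counts, and \eqref{main} is derived from this in Section~\ref{s5}.

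Section~\ref{s6} concerns the basic model. We show there that $\Psi(0,\cdot)$ is almost surely not constant, so that the log-normal approximation fails in total variation, and that \eqref{main} almost surely fails beyond $\theta_+$. At the other end, if $\La'(-1)\le0$, the range reaches down to $m^\e$. If $\La'(-1)>0$, then $\theta_-=-1$, and we show that this value cannot be lowered when $\La(-1)>\alpha$. For $q=0$, the range is thus best possible at both ends, on the polynomial scale, whenever $p<1/\sqrt2$. We have not determined the best lower endpoint for the remaining parameters.

\section{The tagged process}\label{s2}

Let each vertex be duplicated at rate $1$, starting from $G_{m_0}$ at time $0$. Call the resulting process $G(s)$, and its filtration $(\cF_s)$. We write $V_s$ for the vertex set, $D_w=D_w(s)$ for the degrees, $\Delta(s)$ for the largest degree and $N_k(s)$ for the degree counts. Then $G(s)=G_m$ for $t_m\le s<t_{m+1}$, where the $m(t_{m+1}-t_m)$ are independent standard exponential random variables. By Kolmogorov's convergence criterion and summation by parts, there is a random $t_*$ such that
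\begin{equation}\label{clock}
 t_m=\log m+t_*+O(m^{-1/3})\quad\text{a.s.}
\end{equation}
Also $t_{m+1}-t_m>m^{-3}$ eventually. Hence every $G_m$ with $m$ large is seen at some time in the grid $\mathcal T:=\bigcup_n([n,n+1)\cap e^{-4n}\Z)$.

The letters $c,C$ denote positive constants, which may change from line to line. In almost sure statements, $C$ may be random, but $c$ is not. Given a large parameter $t$, we set $A:=e^{\sqrt t}$, and write $x\preceq y$ if $x\le e^{o(t)}y$, uniformly in the other variables. A quantity is \emph{negligible}, and is denoted by $\ngl$, if it is $O(e^{-Ct})$ for every $C$. An event is \emph{rare} if its probability is $O(e^{-cA})$. If, for each $n$, we consider $e^{O(n^2)}$ uniformly rare events with $t=n+O(1)$, then almost surely only finitely many of them occur.

We use Freedman's inequality in the following form; see \cite[Lemma 2.1]{vdG}. If a martingale $\cM$ starts at $0$ and has jumps of modulus at most $J$, then
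\begin{equation}\label{freed}
 \pr\bigl[\sup|\cM|>A(J+\Sigma),\ \langle\cM\rangle_\infty\le\Sigma^2\bigr]\le2e^{-A/4}.
\end{equation}

All functions of the degree are taken to vanish at $0$. In particular, $f_z(j):=j^z\one\{j\ge1\}$, and $\one_k$ is the indicator of $\{k\}$. Write $\nabla f(j):=f(j+1)-f(j)$ and
\[
 Lf(j):=\alpha j\nabla f(j)+Kf(j).
\]
The tagged process $X$ has generator $L-I$. It jumps from $j$ to $j+1$ at rate $\alpha j$, and at rate $1$ it is \emph{resampled} according to $K$. Put $T_rf(j):=e^r\ex_jf(X_r)$. The initial state plus the number of upward jumps is dominated by a Yule process, so $\partial_rT_rf=LT_rf=T_rLf$ whenever $f$ has polynomial growth. We define $\tL$ and $\tT$ in the same way from the kernel $\tK(j,i):=(i/j)K(j,i)$, sending the missing mass to $0$. Note that $\tT_rf\le T_rf$ for $f\ge0$.

If $Y\sim\Pi_j$, then \eqref{ass} gives $\ex|Y/j-p|\le Cj^{-\gamma/2}$ and $\pr[Y<pj/2]\le Cj^{-\gamma}$. Hence $Kf_\theta\le Cf_\theta$, uniformly in $\theta\ge-\gamma$. Furthermore, with $\theta=\Re z$,
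\[
 \ex|j^{-z}f_z(Y)-p^z|\le C|z|j^{-\gamma/2}+C(1+j^{-\theta})j^{-\gamma}.
\]
So, for $\theta$ in a compact subset of $(-\gamma,\infty)$ and for all small enough $\kappa\in(0,\frac12]$,
\begin{equation}\label{eig}
 |Lf_z-\La(z)f_z|\le C(1+|z|)^2f_{\theta-\kappa},\qquad |\tL f_\theta-\widetilde\La(\theta)f_\theta|\le Cf_{\theta-\kappa},
\end{equation}
where $\widetilde\La(\theta):=\alpha\theta+q+\beta p^{\theta+1}<\La(\theta)$. One can take $\kappa=\gamma/2$ if $\theta\ge-\gamma/2$. We use \eqref{eig} together with the identity
\begin{equation}\label{duh}
 T_rf_z=e^{\La(z)r}f_z+\int_0^re^{\La(z)(r-h)}\,T_h\{Lf_z-\La(z)f_z\}\,dh .
\end{equation}

In the basic model, let $Z_r$ count the thinned resamplings up to time $r$. This is a Poisson process of rate $\beta$, and, given $Z$, the process $X$ is a branching process with linear fractional generating functions. Composing them (cf.\ \cite{kendall}) shows that each initial individual has descendants at time $r$ with probability $\varpi_r$, and that their number is then geometric on $\{1,2,\dots\}$ with mean $\lambda_r/\varpi_r$, where
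\begin{equation}\label{lf}
 \lambda_r:=e^{\alpha r}p^{Z_r},\qquad \frac1{\varpi_r}=\frac1{\lambda_r}+\alpha\int_0^r\frac{dh}{\lambda_h}.
\end{equation}

\begin{lemma}\label{mom}
There is a $\theta_-\in[-\gamma,0)$, depending only on $K$, such that $\La'(\theta_-)\ge0$ and such that, uniformly for $r\ge0$ and for $\theta$ in compact subsets of $(\theta_-,\infty)$,
\begin{equation}\label{mombd}
 T_rf_\theta\le Ce^{\La(\theta)r}f_\theta\quad\text{and}\quad \tT_rf_\theta\le Ce^{(\La(\theta)-c)r}f_\theta .
\end{equation}
In the basic model, one can take $\theta_-=\max\{-1,\theta_0\}$, where $\La'(\theta_0)=0$.
\end{lemma}

\begin{proof}
Suppose that the first bound holds at some $\theta_1>-\gamma$ with $\La'(\theta_1)\ge0$. By \eqref{eig} and \eqref{duh}, it then holds uniformly on $[\theta_1+\kappa/2,\theta_1+\kappa]$ for any small $\kappa$, and so, by iteration, on compact subsets of $(\theta_1,\infty)$. The second bound follows from the analogue of \eqref{duh} for $\tT$, because $\tT\le T$. It remains to find suitable values of $\theta_1$.

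Choose $a\in(0,\gamma/2]$ with $\La'(-a)>0$, so that $\La(-a)<1$. By \eqref{eig}, $(L-I)f_{-a}\le-cf_{-a}$ outside some set $E=\{1,\dots,j_0\}$. Hence $X$, started at $j$, hits $E$ with probability at most $(j_0/j)^a$. In particular, it can leave $E$ for ever from each state of $E$, and the mean total time $\Gamma(j)$ spent in $E$ is at most $Cf_{-a}(j)$. Since $(L-I)\Gamma=-\one_E$, the function $F:=f_{-a}+C'\Gamma$ satisfies $(L-I)F\le-c'F$ for some $c'>0$, if $C'$ is large. Thus $T_rf_{-a}\le Ce^{(1-c')r}f_{-a}$. Now take $\theta_-\in(-a,0)$ with $\La(\theta_-)>1-c'$. By \eqref{duh}, the first bound holds at $\theta_1=\theta_-$.

In the basic model, let $0<a<1$ and $X_0=j$, and condition on $Z$. The number $R$ of initial individuals with descendants at time $r$ has distribution ${\rm Bi}(j,\varpi_r)$. A geometric random variable with mean $y\ge1$ is stochastically larger than one uniform on $[0,y]$. Two applications of Jensen's inequality therefore give
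\[
 \ex\{f_{-a}(X_r)\mid Z\}\le\frac{(\varpi_r/\lambda_r)^a}{1-a}\,\ex\{f_{-a}(R)\mid Z\}
 \le\frac1{1-a}\Bigl(\frac{\varpi_r}{\lambda_r}\,\ex\Bigl\{\frac2{R+1}\Bigm|Z\Bigr\}\Bigr)^a\le\frac{2(j\lambda_r)^{-a}}{1-a}.
\]
Taking expectations, we obtain
\begin{equation}\label{basicmom}
 T_rf_\theta\le2(1+\theta)^{-1}e^{\La(\theta)r}f_\theta,\qquad -1<\theta<0 ,
\end{equation}
so that any $\theta_1\in(\max\{-1,\theta_0\},0)$ will do.
\end{proof}

From now on, $\Theta$ is a compact interval in $(\theta_-,\infty)$, and $\kappa$ is so small that $\min\Theta-\kappa>\theta_-$. We next need bounds for point probabilities. Assumption \eqref{ass} says nothing about the smoothness of $\Pi_j$, so we use the randomness of the holding times instead. In the next two lemmas, $\theta\in\Theta$, $1\le j,k\le e^{O(t)}$ and $r=O(t)$.

\begin{lemma}\label{loc}
Let $r\ge1/k$, $\tau:=r\wedge1$ and $g_r:=T_r\one_k$. Then $g_r(j)$ and $Kg_r(j)$ are negligible if $r\le1$ and $j\le k/A$. In all cases,
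\begin{align}
 |\partial_rg_r(j)|&\preceq(j/\tau)^{1/2}g_r(j)+\ngl;\label{dt}\\
 |\nabla g_r(j)|&\preceq(j\tau)^{-1/2}g_r(j)+j^{-1}Kg_r(j)+\ngl;\label{grad}\\
 g_r(j)+Kg_r(j)&\preceq\tau^{-1/2}j^{\theta+1/2}k^{-1-\theta}e^{\La(\theta)r}.\label{point}
\end{align}
The same is true for $\tT$ and $\tK$, with $\La(\theta)-c$ in place of $\La(\theta)$.
\end{lemma}

\begin{proof}
At time $1$, the dominating Yule process is a sum of $j$ independent geometric random variables, and it reaches $Aj$ with probability $O(e^{-cA})$. This proves the first assertion.

Let $\mathcal N$ be the number of upward jumps and resamplings in $[0,\tau]$, and let $\mathcal I:=\int_0^\tau(\alpha X_h+1)\,dh$. Multiplying all rates by $1+\eta$ during $[0,\tau]$ turns the law of $X_r$ into that of $X_{r+\eta\tau}$, and the likelihood ratio is $(1+\eta)^{\mathcal N}e^{-\eta\mathcal I}$. Both $\mathcal N$ and $\mathcal I$ have some finite exponential moments, so we may differentiate at $\eta=0$, obtaining
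\[
 \partial_r\pr_j[X_r=k]=\tau^{-1}\ex_j\{(\mathcal N-\mathcal I)\one_k(X_r)\}.
\]
Outside a rare event, $\mathcal I\le2Aj\tau$ and, by \eqref{freed}, $|\mathcal N-\mathcal I|\preceq1+\sqrt{j\tau}$. The rare event makes a negligible contribution, since $\ex(\mathcal N-\mathcal I)^2\le Cj$. If $j\tau\ge1/A$, this gives \eqref{dt}. Otherwise $r<1$ and $j<k/A$, so that $g_r(j)$ is negligible, and \eqref{dt} again follows. The backward equation $\alpha j\nabla g_r=\partial_rg_r-Kg_r$ now gives \eqref{grad}.

The function $f(i):=i^\theta\one\{i>k\}$ satisfies $Lf\ge\alpha k(k+1)^\theta\one_k-Cf_\theta$. The forward equation and \eqref{mombd} thus imply that
\[
 \int_r^{r+1}g_h(j)\,dh\le Cj^\theta k^{-1-\theta}e^{\La(\theta)r}.
\]
By \eqref{dt}, we have $g_h(j)\ge\frac12g_r(j)-\ngl$ on a subinterval of length $e^{-o(t)}(\tau/j)^{1/2}$. This bounds $g_r(j)$ as in \eqref{point}, and the bound for $Kg_r$ follows from $Kf_{\theta+1/2}\le Cf_{\theta+1/2}$. The proof for $\tT$ is the same.
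\end{proof}

\begin{lemma}\label{smooth}
If $r\ge1$, $k^{-\gamma/3}\le\delta=o(1)$ and $k<k'\le(1+\delta)k$, then
\[
 |T_r\one_k(j)-T_r\one_{k'}(j)|\preceq\delta j^{1+\theta}k^{-1-\theta}e^{\La(\theta)r}.
\]
\end{lemma}

\begin{proof}
With $E:=\{k+1,\dots,k'\}$, the forward equation reads
\[
 \alpha kT_r\one_k-\alpha k'T_r\one_{k'}=\partial_rT_r\one_E-T_rK\one_E .
\]
Suppose that $i\notin E$ and $|pi/k-1|>C\delta$, with $C$ large. A transition from $i$ to some $i'\in E$ then requires that $i>k$ and $|i'/i-p|>\delta$. Since $\theta>-\gamma$, Chebyshev's inequality gives $K\one_E(i)\le C\delta^{-2}i^{-\gamma}\one\{i>k\}\le C\delta(i/k)^\theta$. There are $O(\delta k)$ other values of $i$, all of order $k$. So, by \eqref{mombd}, \eqref{dt} and \eqref{point}, both terms on the right hand side are $\preceq\delta j^{1+\theta}k^{-\theta}e^{\La(\theta)r}$ in modulus. The same is true of $(k'-k)T_r\one_{k'}(j)$, and dividing by $\alpha k$ completes the proof.
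\end{proof}

\section{Power sums and common neighbours}\label{s3}

We now return to the graph. A \emph{line} consists of an initial vertex and a binary sequence. A tag is placed on that vertex, and, at the $i$-th duplication of the vertex currently tagged, it moves to the copy if the $i$-th digit is $1$. Let $\mathcal L_n$ be the set of the $m_02^{n^2}$ lines whose digits vanish after the first $n^2$. The expected number of vertices at time $s$ whose line has seen more than $n^2$ duplications is $m_0e^s\pr[{\rm Po}(2s)>n^2]$. Hence, almost surely for large $n$, each vertex of $G(s)$, for each $s\le n+2$, carries the tag of a line in $\mathcal L_n$.

Let $U_s$ be either $V_s$ or the set of neighbours of the tagged vertex of a fixed line, and write $U_s(g):=\sum_{w\in U_s}g(D_w(s))$. Each degree $D_w$ increases at rate $\alpha D_w$. So, for test functions $g_s$ of polynomial growth that are differentiable in $s$,
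\begin{equation}\label{decomp}
 V_s(g_s)=V_{s_0}(g_{s_0})+\int_{s_0}^sV_h(\partial_hg_h+Lg_h)\,dh+\cM_s ,
\end{equation}
where $\cM$ is a martingale with $\cM_{s_0}=0$. If $U$ is a neighbourhood, a copy of degree $i$ of a member of degree $j$ joins $U$ with probability $i/j$, and moving the tag after a duplication can only remove members. Thus, for $g_s\ge0$, \eqref{decomp} holds for $U$ with $\tL$ in place of $L$ and with `$\le$' in place of `$=$'. In both cases, the jump of $\cM$ when $x$ acquires a copy $v$ is at most
\begin{equation}\label{jump}
 \one\{v\text{ joins }U\}\,|g_s(D_v)|+\sum_{w\in U,\,w\sim x}|\nabla g_s(D_w)|
\end{equation}
in modulus, the sum being evaluated just before the duplication. Write $S_z(s):=V_s(f_z)$.

\begin{lemma}\label{power}
There is a $c>0$ such that, for any $\e>0$, almost surely for all large $s$, the following hold for all $z$ with $\theta:=\Re z\in\Theta$ and all $0\le h\le1$:
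\begin{align*}
 &(1):\quad S_\theta(s)\le s^4e^{\La(\theta)s}\quad\text{and}\quad\Delta(s)\le e^{(\alpha+\e)s};\\
 &(2):\quad |S_z(s+h)-e^{\La(z)h}S_z(s)|\le(1+|z|)^2e^{(\La(\theta)-c)s};\\
 &(3):\quad S^*_\theta(s):=\max_x\sum_{w\sim x}D_w^\theta\le e^{(\La(\theta)-c)s}.
\end{align*}
\end{lemma}

\begin{proof}
We have $\ex S_\theta(n)=V_0(T_nf_\theta)\le Ce^{\La(\theta)n}$, and $e^{-Cs}S_\theta(s)$ is a supermartingale. Hence $S_\theta$ exceeds $n^3e^{\La(\theta)n}$ during $[n,n+1]$ with probability $O(n^{-3})$. Apply this on a grid of values of $\theta$ with mesh $1/n$, and use the Borel--Cantelli lemma and the monotonicity of $S_\theta$ in $\theta$. This gives the first part of (1). The second follows by taking $\theta$ large, since $\Delta^\theta\le S_\theta$ and $\La(\theta)\le\alpha\theta+1$ for $\theta>0$.

For (2), apply \eqref{decomp} on $[n,n+2]$ with $g_s=e^{-\La(z)(s-n)}f_z$. Stop if the bounds in (1) fail, taking $\e$ small and $\Theta$ enlarged by $\kappa$. By \eqref{eig}, the integrand is at most $C(1+|z|)^2S_{\theta-\kappa}$ in modulus. Since $\La(\theta)>\max\{0,\alpha\theta,\La(\theta-\kappa)\}$, the jumps are at most
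\[
 C(1+|z|)(1+\Delta^\theta+S_{\theta-\kappa})\le(1+|z|)e^{(\La(\theta)-c)n}.
\]
Their moduli accumulate at mean rate at most $C(1+|z|)S_\theta$, and the product of these two bounds is a bound for the rate of increase of $\langle\cM\rangle$. So \eqref{freed}, applied to the real and imaginary parts with $t=n$, gives (2) for $s\in[n,n+1]$ and fixed $z$, outside a rare event. Use this for all $z$ with $|\Im z|\le e^n$ on a grid of mesh $e^{-n}$. The bound extends to the points in between, because $|\partial_zS_z|\le CnS_\theta$. For $|\Im z|>e^n$, it follows from (1).

The same argument, with real $z$ and with the neighbourhoods of all lines in $\mathcal L_n$, shows that
\[
 S^*_\theta(s)\le e^{\widetilde\La(\theta)(s-n)}S^*_\theta(n)+e^{(\La(\theta)-c)n},\qquad n\le s\le n+1,
\]
for all large $n$. Since $\widetilde\La(\theta)<\La(\theta)$, iteration gives (3).
\end{proof}

Two degrees increase together when a common neighbour is duplicated. The next lemma limits the resulting dependence. For $D_w\ge1$, let $\rho_{ww'}$ be the proportion of the neighbours of $w$ that are also neighbours of $w'$.

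\begin{lemma}\label{overlap}
For each $\eta\in(0,1)$, there is a $c>0$ such that, almost surely for all large $s$, every vertex $w$ with $D_w(s)\ge e^{\eta s}$ satisfies
\[
 \sum_{w'\in V_s}\bigl(\rho_{ww'}(s)-e^{-cs}\bigr)_+\le e^{\eta s}.
\]
\end{lemma}

\begin{proof}
Let $s\in[n,n+1]$, $s_1:=(1-\eta/4)n$ and $d:=e^{\eta n/2}$. We count a vertex among its own descendants. Family sizes in a Yule process are geometric, so, almost surely for large $n$, no vertex of $G(s_1)$ has more than $d$ descendants at time $n+1$. Adjacent vertices have adjacent ancestors at every earlier time. Hence, if $D_w(s)\ge e^{\eta s}$, the ancestor of $w$ has degree at least $d$ throughout $[s_1,s]$.

Take two lines in $\mathcal L_n$, with tagged vertices $u$ and $u'$, and follow $\rho:=\rho_{uu'}$ from time $s_1$, for as long as $D_u\ge d$. When the second tag moves, $\rho$ does not increase. When the first tag moves, $\rho$ is replaced by a proportion in a sample drawn without replacement. By Hoeffding's inequality \cite{hoeff}, the probability that the sample has size at least $d$ and that $\rho$ increases by more than $d^{-1/4}$ is at most $e^{-2\sqrt d}$. There are at most $n^2$ such moves.

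The only other changes occur when $u$ gains a neighbour $v$, and $\rho$ then changes by $(\one\{v\sim u'\}-\rho)/(D_u+1)$. The martingale part $\cM$ of these changes has jumps and variance rate both at most $1/d$. Their drift is $0$ if $u=u'$, and is otherwise
\[
 -\frac1{D_u+1}\sum_{x\sim u,\,x\sim u'}\{\alpha-\alpha_2(D_x)\},\qquad\text{where}\quad \alpha_2(j):=\sum_iK(j,i)\frac{i(i-1)}{j(j-1)}\le\alpha .
\]
By \eqref{ass}, $\alpha_2(j)\to q+\beta p^2<\alpha$. So there are $b>0$ and $j_0$ such that the drift is always at most $-b(\rho-\xi_{uu'})$, where
\[
 \xi_{uu'}:=\one\{u=u'\}+D_u^{-1}\#\{x\colon x\sim u,\ x\sim u',\ D_x\le j_0\}.
\]
Integrating, and using \eqref{freed}, we find that, outside a rare event,
\[
 \rho(s)\le e^{-b(s-s_1)}+2\sup|\cM|+n^2d^{-1/4}+b\int_{s_1}^s\xi_{uu'}\,dh\le e^{-cs}+b\int_{s_1}^s\xi_{uu'}\,dh ,
\]
provided that $D_u\ge d$ on $[s_1,s]$. Almost surely for large $n$, this holds for all pairs of lines, and in particular for those leading to $w$ and $w'$. At any time $h\in[s_1,s]$, we have $\sum_{u'\in V_h}\xi_{uu'}\le1+j_0$, and each $u'$ is the ancestor of at most $d$ vertices $w'$. The sum in the lemma is therefore at most $bs(1+j_0)d\le e^{\eta s}$.
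\end{proof}

\section{The degree counts: almost sure regularity}\label{s4}

In this section, $\Theta\subset(\theta_-,\theta_+)$, and $k$ is such that $\theta:=\theta_{t,k}\in\Theta$. We write $\mu:=\mu(t,k)$. Then $e^{ct}\le k\le e^{\alpha t}$ and, by \eqref{plus}, $\mu\ge e^{ct}$. Bounded changes in $t$ and $\log k$ change $\mu$ by a bounded factor. To accommodate such changes, each step of the argument is carried out on a slightly larger interval than the steps that use it.

\begin{theorem}\label{reg}
For each $\e>0$, there is a $c>0$ such that, almost surely for all large $t$, and uniformly in $k$ with $\theta_{t,k}\in\Theta$,
\[
 N_k(t)\preceq\mu,\qquad\text{and}\qquad |N_{k'}(t)-N_k(t)|\le e^{-ct}\mu\quad\text{if}\quad|k'/k-1|\le e^{-\e t}.
\]
\end{theorem}

The idea is to show that $N_k(t)$ is close to its conditional expectation at an early time $s_0:=\e_0t$, where $0<\e_0<\frac12$, and then to apply Lemma~\ref{smooth}. The last few duplications before $t$ need separate treatment, since we must exclude the possibility that one vertex is adjacent to a substantial fraction of the vertices of degree $k$. This is why we consider neighbourhoods as well as the whole graph.

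Let $1/k\le a\le1$ and, for $s_0\le s\le t-a$, let $M_s:=U_s(g_{t-s})$. Here $g_r:=T_r\one_k$ if $U=V$, and $g_r:=\tT_r\one_k$ if $U$ is a neighbourhood. By \eqref{decomp}, $M_s\le M_{s_0}+\cM_s$, with equality if $U=V$. Call $G(s)$ \emph{good} if it satisfies parts (1) and (3) of Lemma~\ref{power} on an interval containing $0$, $\Theta$ and $\Theta-\kappa$, together with the conclusion of Lemma~\ref{overlap}. The small parameters in these lemmas are fixed in the proof below. Almost surely, $G(s)$ is good for all large $s$.

\begin{lemma}\label{conc}
Let $H>0$ be $\cF_{s_0}$-measurable, and let $\zeta$ be the first time $s\ge s_0$ at which $M_s>H$, or $G(s)$ is not good, or $s=t-a$. There is a $c_0>0$, depending on $\Theta$ and $\e_0$ but not on $a$ or $H$, such that, outside a rare event,
\[
 \sup_{s_0\le s\le\zeta}|\cM_s|\preceq e^{-c_0t}(H+\mu)+(ka)^{-1/2}H .
\]
\end{lemma}

\begin{proof}
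For a neighbourhood, read $\tT$ and $\tK$ for $T$ and $K$. Let $s<\zeta$, and write $r:=t-s$, $\tau:=r\wedge1$ and $g:=g_r$. By \eqref{jump} and \eqref{grad}, the jump of $\cM$ at a duplication of $x$ is
\begin{equation}\label{jump2}
 \preceq\ \one\{v\text{ joins }U\}\,g(D_v)+R'_x+\tau^{-1/2}R_x+\ngl
\end{equation}
in modulus, where
\[
 R'_x:=\sum_{w\in U,\,w\sim x}\frac{Kg(D_w)}{D_w}\qquad\text{and}\qquad R_x:=\sum_{w\in U,\,w\sim x}\frac{g(D_w)}{\sqrt{D_w}}.
\]
Negligible terms remain so when summed over the $S_0(s)\preceq e^t$ non-isolated vertices. By \eqref{point},
\begin{equation}\label{point2}
 g(j)+Kg(j)\preceq\tau^{-1/2}j^{\theta+1/2}e^{-\La(\theta)s}\mu .
\end{equation}

By \eqref{plus}, we can fix the $\e$ of Lemma~\ref{power} so that $\alpha+\e<1$ and $(\alpha+\e)(\theta+\frac12)_+<\La(\theta)$ on $\Theta$. Then, for some $c_1>0$,
\begin{equation}\label{max}
 \max_{j\le\Delta(s)}g(j)+\max_xR'_x\le e^{-c_1t}\mu .
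\end{equation}
For the first term, use \eqref{point2} if $r\ge1$, and use $g\le e$ and $\mu\ge e^{ct}$ if $r<1$. For the second, each summand that is not negligible has $D_w\tau\ge1/A$, and is thus $\preceq D_w^\theta e^{-\La(\theta)s}\mu$, so that Lemma~\ref{power}\,(3) applies.

Next, fix $\eta>0$ smaller than $c_1$ and than the minima over $\Theta$ of $\La'(\theta)$ and of $\La(\theta)-\La(\theta-\kappa)$. The sum of $g(D_w)$ over those $w$ with $D_w<e^{\eta s}$ is negligible if $r<1$. If $r\ge1$, it is $\preceq e^{\eta s}S_{\theta-\kappa}(s)e^{-\La(\theta)s}\mu$. In both cases, it is at most $e^{-ct}\mu$. Now the number of common neighbours of $w$ and $w'$, divided by $\sqrt{D_wD_{w'}}$, is at most $\frac12(\rho_{ww'}+\rho_{w'w})$. Hence, by Lemma~\ref{overlap} and \eqref{max},
\begin{align}
 \sum_xR_x^2&\le\sum_{w,w'\in U}\rho_{ww'}\,g(D_w)g(D_{w'})\notag\\
 &\le M_s\bigl\{e^{-ct}\mu+e^{-cs}M_s+e^{\eta s-c_1t}\mu\bigr\}\le e^{-c't}(H+\mu)^2.\label{squares}
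\end{align}
This also bounds $\max_xR_x$. If $r<1$, only degrees above $k/A$ contribute, and so $\tau^{-1/2}R_x\preceq(ka)^{-1/2}H+\ngl$. Thus the jumps of $\cM$ up to time $\zeta$ are $\preceq e^{-ct}(H+\mu)+(ka)^{-1/2}H$.

The means of each of the first two terms in \eqref{jump2} sum over $x$ to $U_s(Kg_r)$. Since $\int_{s_0}^{t-a}\tau^{-1}ds=O(t)$, it follows from \eqref{max} and \eqref{squares} that
\[
 \langle\cM\rangle_\zeta\preceq e^{-ct}\mu\int_{s_0}^\zeta U_s(Kg_{t-s})\,ds+e^{-ct}(H+\mu)^2.
\]
To bound the integral, let $P_r\sim{\rm Po}(r)$ be the number of resamplings of $X$ up to time $r$. Then
\[
 \int_0^rT_hKg_{r-h}(j)\,dh=e^r\ex_j\{P_r\one_k(X_r)\}\le Ag_r(j)+\ngl .
\]
So, by \eqref{decomp}, at any stopping time before $\zeta$, the rest of the integral has conditional mean at most $A(H+\mu)$. Applying Markov's inequality repeatedly, the integral exceeds $2nA(H+\mu)$ with probability at most $2^{-n}$. Taking $n=\lceil A\rceil$, we have $\langle\cM\rangle_\zeta\preceq e^{-ct}(H+\mu)^2$ outside a rare event. The lemma follows from \eqref{freed}, applied conditionally on $\cF_{s_0}$.
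\end{proof}

\begin{proof}[Proof of Theorem~\ref{reg}]
It is enough to consider $t\in\mathcal T$. We then use $e^{O(n^2)}$ rare events for $t\in[n,n+1]$, and may assume that none of them occurs and that the graph is good from time $s_0$ onwards. Below, $a:=e^{bt}/k$, for various fixed $b$ with $0<4b<\min_\Theta\La'$.

A Yule process of rate $\alpha$, started at $k$, grows by at most $4ka$ in time $a$ with probability at least $\frac12$. Considering only paths without resampling, we deduce that
\begin{equation}\label{unsmooth}
 \one_k\le2\sum_{k\le k'\le k+4ka}\tT_a\one_{k'}\le2\sum_{k\le k'\le k+4ka}T_a\one_{k'} .
\end{equation}

\step{The whole graph, up to time $t-a$}
Take $U=V$ and $H=2(M_{s_0}+\mu)$. Lemma~\ref{conc} shows that $M_\zeta<H$, so that $\zeta=t-a$, and that
\[
 |M_{t-a}-M_{s_0}|\le e^{-ct}(M_{s_0}+\mu).
\]
By \eqref{point2}, $M_{s_0}\preceq\Delta(s_0)^{1/2}\mu\le e^{s_0/2}\mu$. Since $M_{t-a}$ does not depend on $\e_0$, which is arbitrary, we have $M_{t-a}\preceq\mu$. This in turn gives $M_{s_0}\preceq\mu$ for each $\e_0$, and so
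\begin{equation}\label{early}
 |V_{t-a}(T_a\one_k)-V_{s_0}(T_{t-s_0}\one_k)|\le e^{-ct}\mu .
\end{equation}
The same argument, with $(t+a,k')$ in place of $(t,k)$ and with $a$ unchanged, gives $V_t(T_a\one_{k'})\preceq\mu$ for each $k'$ in \eqref{unsmooth}. Hence $N_k(t)\preceq e^{bt}\mu$. As $b$ is arbitrarily small, the first assertion of the theorem follows.

\step{Neighbours of a given degree}
Now let $U$ be a neighbourhood. By the last part of Lemma~\ref{loc}, $M_{s_0}\preceq e^{s_0/2-c(t-s_0)}\mu$. Fix $\e_0$ so small that $M_{s_0}\le e^{-c_2t}\mu$ for some $c_2>0$. Take $b=b_1<\frac14\min\{c_0,c_2\}$ and $H=e^{-2b_1t}\mu$. By Lemma~\ref{conc}, $M_\zeta\le M_{s_0}+\cM_\zeta<H$. Hence $\zeta=t-a$ and $M_{t-a}<H$. Apply this with $(t+a,k')$ in place of $(t,k)$, for all lines in $\mathcal L_{\lfloor t\rfloor}$. Then \eqref{unsmooth} gives
\begin{equation}\label{nbr}
 \max_x\#\{w\sim x\colon D_w(t)=k\}\le Ce^{-b_1t}\mu .
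\end{equation}
Like the first assertion, this extends from $\mathcal T$ to all large $t$.

\step{The interval from $t-a$ to $t$}
Return to $U=V$, with $b$ yet to be chosen, and put
\[
 \chi(j):=\one\{|j-k|\le2e^{2bt}\}+a(j/k)^\theta,\qquad 1\le j\le e^t.
\]
Let $r\le a$. If $B$ is the Yule semigroup, then $T_r=B_r+\int_0^rB_hKT_{r-h}\,dh$. Now $B_r\one_k(j)$ vanishes for $j>k$, and is negligible for $j<k-e^{2bt}$, by comparison with ${\rm Po}(ka)$. Also $B_h\le T_h$ and $\one_k\le k^{-\theta}f_\theta$. So \eqref{mombd} shows that $g_r$, $|\nabla g_r|$ and $T_r\one_{k-1}$ are all at most $C\chi$, and that $Kg_r$ and $T_rK\one_k$ are at most $Ck^{-\theta}f_\theta\le Ck\chi$. From the identity $LT_r\one_k=T_rL\one_k$, that is,
\[
 \alpha j\nabla g_r+Kg_r=\alpha(k-1)T_r\one_{k-1}-\alpha kg_r+T_rK\one_k ,
\]
we also obtain $j|\nabla g_r(j)|\le Ck\chi(j)$.

Consider the martingale $V_s(g_{t-s})$ on $[t-a,t]$. Stop it if part (1) or (3) of Lemma~\ref{power} fails, or if, for some degree $j$ with $|j-k|\le2e^{2bt}$, either \eqref{nbr} or the bound $N_j(s)\le e^{bt}\mu$ fails. Almost surely, this does not happen for large $t$. By \eqref{jump}, the jumps are at most $e+C\max_x\sum_{w\sim x}\chi(D_w)\le Ce^{(2b-c_3)t}\mu$, where $c_3>0$ does not depend on $b$. Their moduli accumulate at mean rate at most $CkV_s(\chi)\le Cke^{3bt}\mu$. The predictable quadratic variation is thus at most $Ce^{(6b-c_3)t}\mu^2$. Taking $b\le c_3/7$, we conclude from \eqref{freed} that
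\begin{equation}\label{late}
 |N_k(t)-V_{t-a}(T_a\one_k)|\le e^{-ct}\mu .
\end{equation}

\step{Comparing two degrees}
By \eqref{early} and \eqref{late}, for any $\e_0$, we have $N_k(t)=V_{s_0}(T_{t-s_0}\one_k)+O(e^{-ct}\mu)$, and similarly for $k'$. By Lemma~\ref{smooth}, with $\delta:=2\max\{e^{-\e t},k^{-\gamma/3}\}$, the two main terms differ by
\[
 \preceq\ \delta\mu e^{-\La(\theta)s_0}S_{1+\theta}(s_0)\ \preceq\ \delta e^{\e_0t}\mu .
\]
Choosing $\e_0$ small enough completes the proof.
\end{proof}

\section{The degree counts: the local limit theorem}\label{s5}

We now return to discrete time, writing $t:=\log m$ and $S_{m,z}:=\sum_{k\ge1}k^zN_{m,k}$. In view of \eqref{clock}, Theorem~\ref{reg} holds with $N_{m,k}$ in place of $N_k(t)$. It allows us to replace $N_{m,k}$ by a local average, which can be computed from the sums $S_{m,z}$.

\begin{theorem}\label{LLT}
Assume \eqref{ass} and $\nu>0$, and let $\theta_-$ and $\theta_+$ be as in Lemma~\ref{mom} and \eqref{plus}. Almost surely, there is a continuous function $\Psi\colon(\theta_-,\theta_+)\times\R\to[0,\infty)$, analytic in its first argument and $\ell$-periodic in its second, such that \eqref{main} holds uniformly for $\theta_{t,k}$ in compact subsets of $(\theta_-,\theta_+)$. Furthermore, for every $\theta\in(\theta_-,\theta_+)$,
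\[
 \frac1\ell\int_0^\ell\Psi(\theta,y)\,dy\ =\ W(\theta)\ :=\ \lim_{m\to\infty}m^{-\La(\theta)}S_{m,\theta}\ >\ 0 .
\]
\end{theorem}

\begin{proof}
Write $z=\theta+i\xi$, $\omega:=2\pi/\ell$ and $z_n:=z+i\omega n$. Then
\[
 \La(z_n)=\La(z)+i\alpha\omega n\qquad\text{and}\qquad d(z):=\La(\theta)-\Re\La(z)=\beta p^\theta(1-\cos\ell\xi).
\]

\step{The limits $W(z)$}
For this step, $\Theta$ is any compact interval in $(\theta_-,\infty)$. By Lemma~\ref{power} and \eqref{clock}, there is a $b>0$ such that
\[
 |S_{m',z}-(m'/m)^{\La(z)}S_{m,z}|\le C(1+|z|)^2m^{\La(\theta)-2b},\qquad m\le m'\le2m,\quad\theta\in\Theta.
\]
Summing over dyadic ranges gives
\begin{align}
 |S_{m,z}|&\le C(1+|z|)^2\,t\,m^{\La(\theta)-\min\{d(z),2b\}},\label{off}\\
 |m^{-\La(z)}S_{m,z}-W(z)|&\le C(1+|z|)^2m^{-b}\qquad\text{if }d(z)\le b,\label{on}
\end{align}
for some limit $W(z)=O((1+|z|)^2)$, which is analytic near the interval $(\theta_-,\infty)$. Also, if $\Theta$ lies in the interior of an interval $\Theta'$, then
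\begin{equation}\label{tails}
 \sum_{k\ge1\colon t^{-1}\log k\notin\La'(\Theta')}k^\theta N_{m,k}\le Cm^{\La(\theta)-c},\qquad\theta\in\Theta .
\end{equation}
Indeed, we may take $\Theta'$ to be compact in $(\theta_-,\infty)$. The tail beyond an endpoint $\theta'$ is then at most $m^{(\theta-\theta')\La'(\theta')}S_{m,\theta'}$, and $\La$ is strictly convex.

If $W(\theta_1)=0$ for some real $\theta_1$, then $S_{m,\theta}\le S_{m,\theta_1}=O(m^{\La(\theta_1)-b})$ for $\theta<\theta_1$. So $W$ vanishes on an interval, and hence on all of $(\theta_-,\infty)$. To prove positivity on $(\theta_-,\infty)$, it is thus enough to show that $W(0)>0$.

For $z\in\{0,i\omega\}$, we have $\Re\La(z)=1$, and \eqref{duh} gives $|e^{-\La(z)r}T_rf_z(j)-j^z|\le Cj^{-\kappa}$. Given a vertex $v$ at time $s$, let $Y_r:=e^{-r}\sum_wf_z(D_w(s+r))$, the sum being over the family that $v$ generates after time $s$. Conditionally on $\cF_s$, we have $\ex|Y_r|^2\le2$, and $\ex|Y_r|\ge\frac12$ if $D_v(s)$ exceeds a suitable constant $j_1$. The Cauchy--Schwarz inequality then gives
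\begin{equation}\label{PZ}
 \pr[\,|Y_r|\ge\tfrac14\mid\cF_s]\ge\tfrac1{32},\qquad r\ge0 .
\end{equation}
The degree of a non-isolated vertex is a Yule process, and tends to infinity. So, taking $z=0$, we have $\pr[W(0)>0\mid\cF_s]\ge\frac1{32}$ for all large $s$. By L\'evy's zero--one law, $W(0)>0$ a.s.

\step{Construction of $\Psi$}
Now let $\Theta\subset(\theta_-,\theta_+)$. Take a smooth probability density $\phi$ supported in $[-1,1]$, write $\hat\phi(z):=\int e^{zx}\phi(x)\,dx$, and define
\[
 n_{m,\delta}(x):=\sum_{k\ge1}\frac{N_{m,k}}\delta\,\phi\Bigl(\frac{x-\log k}\delta\Bigr),\qquad
 F_{m,\delta}(z,y):=\ell\,m^{-\La(z)}\sum_{x\in y+\alpha t+\ell\Z}e^{zx}n_{m,\delta}(x).
\]
By Poisson summation,
\[
 F_{m,\delta}(z,y)=\sum_{n\in\Z}e^{-i\omega ny}\hat\phi(\delta z_n)\,m^{-\La(z_n)}S_{m,z_n}.
\]
Let $\Psi_\delta(z,y):=\sum_ne^{-i\omega ny}\hat\phi(\delta z_n)W(z_n)$. For $|\xi|\le\omega/2$, we have $\sum_n(1+|z_n|)^2|\hat\phi(\delta z_n)|\le C\delta^{-3}$. So \eqref{off} and \eqref{on} give
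\begin{align}
 |m^{\La(z)}F_{m,\delta}(z,y)|&\le C\delta^{-3}t\,m^{\La(\theta)-\min\{d(z),2b\}},\label{off2}\\
 |F_{m,\delta}(z,y)-\Psi_\delta(z,y)|&\le C\delta^{-3}m^{-b}\qquad\text{if }d(z)\le b.\label{on2}
\end{align}

Let $\e>0$ be small, and let $m^{-2\e}\le\delta\le m^{-\e}$. The weights in $n_{m,\delta}(x)$ sum to $e^x(1+O(\delta))+O(1/\delta)$. Hence, with $k=\lceil e^x\rceil$, Theorem~\ref{reg} shows that
\begin{equation}\label{avg}
 |n_{m,\delta}(x)-kN_{m,k}|\le m^{-c}k\mu(t,k),
\end{equation}
for $\theta_{t,k}$ in a fixed compact neighbourhood of $\Theta$, where $c$ depends on $\e$.

We use this to compare $F_{m,\delta}$ with $F_{m,\delta'}$, for $\delta,\delta'\in[m^{-2\e},m^{-\e}]$ and $\theta\in\Theta$. By \eqref{mu}, the $O(t)$ points $x$ to which \eqref{avg} applies contribute $O(t\,m^{d(z)-c})$ to the difference. By \eqref{tails}, the other points contribute $O(m^{d(z)+2\e-c'})$, where $c'$ does not depend on $\e$. Choose first $\e$ and then $\eta>0$ small enough. With \eqref{on2}, we obtain $|\Psi_\delta-\Psi_{\delta'}|\le Cm^{-c}$, for $\theta\in\Theta$, $|\xi|\le\eta$ and all $y$. Since this holds for every large $m$, the functions $\Psi_\delta$ converge on this set as $\delta\to0$, and their limit satisfies
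\begin{equation}\label{psi}
 |\Psi_\delta(z,y)-\Psi(z,y)|\le C\delta^c .
\end{equation}
The limit does not depend on $\Theta$. It is bounded, continuous, analytic in $z$ and $\ell$-periodic in $y$, and its Fourier coefficients are the $W(z_n)$. For real $z$, it is non-negative, because $F_{m,\delta}$ is. Since $|\partial_y\Psi_\delta|\le C\delta^{-4}$, it is also H\"older continuous in $y$.

\step{Inversion}
Let $\theta=\theta_{t,k}$ lie in a compact subset of the interior of $\Theta$, and put $y:=\log k-\alpha t$. By orthogonality,
\[
 n_{m,\delta}(\log k)=\frac1{2\pi}\int_{-\omega/2}^{\omega/2}k^{-z}m^{\La(z)}F_{m,\delta}(z,y)\,d\xi .
\]
Keep $\eta$ fixed, and take $\delta=m^{-\e'}$, where $3\e'$ is smaller than $b$ and than the minimum of $d(z)$ over $\theta\in\Theta$, $\eta\le|\xi|\le\omega/2$. Use \eqref{off2} for $|\xi|>\eta$, use \eqref{on2} and \eqref{psi} for $|\xi|\le\eta$, and use \eqref{avg} with $\e'$ in place of $\e$. This gives
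\[
 kN_{m,k}=\frac1{2\pi}\int_{-\eta}^{\eta}k^{-z}m^{\La(z)}\Psi(z,y)\,d\xi+O\bigl(m^{-c}k\mu(t,k)\bigr).
\]
Here, $k^{-z}m^{\La(z)}=k\mu(t,k)\exp\{t(\La(z)-\La(\theta)-i\xi\La'(\theta))\}$, and the exponential has modulus at most $e^{-ct\xi^2}$. The $z$-derivatives of $\Psi$ are bounded near $\theta$, by Cauchy's estimates. Substitute $\xi=u/\sqrt t$, and expand both factors about $u=0$. The terms of relative order $t^{-1/2}$ are odd in $u$ and integrate to zero, and what remains is \eqref{main}.
\end{proof}

Near $\theta=0$, the first factor in \eqref{main} is close to $m$ times the log-normal density
\[
 \varphi_m(k):=\frac1{k\sigma\sqrt{2\pi t}}\exp\Bigl\{-\frac{(\log k-\nu t)^2}{2\sigma^2t}\Bigr\}.
\]

\begin{corollary}\label{CLT}
Almost surely, with $t=\log m$, and with $\Phi$ the standard normal distribution function,
\begin{gather}
 \sum_{k\ge1}\bigl|m^{-1}N_{m,k}-\Psi(0,\log k-\alpha t)\,\varphi_m(k)\bigr|=O(t^{-1/2}),\label{TV}\\
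 \sup_{y\in\R}\ \Bigl|\,m^{-1}\!\!\sum_{\log k\ge\nu t+y\sqrt t}\!\!N_{m,k}-W(0)\{1-\Phi(y/\sigma)\}\Bigr|=O(t^{-1/2}).\label{BE}
\end{gather}
\end{corollary}

\begin{proof}
Put $u:=(\log k-\nu t)/\sqrt t$, and let $\e$ be small. By \eqref{tails}, the degrees with $|u|>\e\sqrt t$ contribute $O(m^{-c})$. For the others, $\theta_{t,k}=O(|u|/\sqrt t)$, and the first factor in \eqref{main} is $m\varphi_m(k)\exp\{O((|u|+|u|^3)/\sqrt t)\}$. The summand in \eqref{TV} is thus $O(k^{-1}t^{-1}e^{-cu^2})$, which proves \eqref{TV}.

By H\"older continuity, sums of $\Psi(0,\log k-\alpha t)\varphi_m(k)$ over intervals can be replaced by integrals, with error $O(m^{-c})$. The function $\Psi(0,\cdot)-W(0)$ has a bounded primitive, and the normal density with variance $\sigma^2t$ has total variation $O(t^{-1/2})$. Integrating by parts in the variable $\log k$ now gives \eqref{BE}.
\end{proof}

By bounded convergence, \eqref{BE} implies the central limit theorem of \cite{BL} for the expected degree distribution.

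\section{The basic model: oscillation and the range of degrees}\label{s6}

It remains to see whether the factor $\Psi$ and the restrictions on $k$ are really needed. For an open interval $I$, let $\mathcal B(I)$ be the event that $\sqrt t\,N_{m,k}/\mu(t,k)$ remains bounded as $m\to\infty$, uniformly over $k$ with $\theta_{t,k}\in I$. Theorem~\ref{LLT} shows that $\pr[\mathcal B(I)]=1$ if the closure of $I$ lies in $(\theta_-,\theta_+)$.

\begin{theorem}\label{sharp}
In the basic model, with $\nu>0$:
\begin{enumerate}
\item[\rm(1)] almost surely, $\Psi(0,\cdot)$ is not constant;
\item[\rm(2)] if $\emptyset\ne I\subset(\theta_+,\infty)$, then $\pr[\mathcal B(I)]=0$;
\item[\rm(3)] if $\La'(-1)>0$, $\La(-1)>\alpha$ and $-1\in I$, then $\pr[\mathcal B(I)]<1$.
\end{enumerate}
\end{theorem}

By part (1) and \eqref{TV}, the sum $\sum_{k\ge1}|m^{-1}N_{m,k}-W(0)\varphi_m(k)|$ converges almost surely to the positive limit $\ell^{-1}\int_0^\ell|\Psi(0,y)-W(0)|\,dy$. Also, summing \eqref{main} over a suitable interval of values of $\log k$, of fixed length and near $\nu t$, shows that the left hand side of \eqref{BE} is almost surely of exact order $t^{-1/2}$.

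\begin{proof}
We work in continuous time. By \eqref{clock} and \eqref{on}, $e^{-\La(z)s}S_z(s)$ converges to $W^*(z):=e^{-\La(z)t_*}W(z)$ for the values of $z$ used below. Weighting the law of $(X,Z)$ up to time $r$ by $p^{\theta Z_r}$ changes the rate of $Z$ to $\beta p^\theta$, and leaves the conditional law of $X$ given $Z$ unchanged. We denote the resulting law by $\pr^\theta$. If $\La'(\theta)>0$, then $\lambda_r$ grows exponentially under $\pr^\theta$, and \eqref{lf} shows that $\varpi_r\to\varpi_\infty>0$.

\step{Part (1)}
Let $z=i\omega$. Since $W(z)$ is a Fourier coefficient of $\Psi(0,\cdot)$, it is enough to show that $W^*(z)\ne0$. Let $P(G)$ be the probability that $W^*(z)=0$ for the process started from $G$, and, for a vertex $v$, write $Q_v:=\sum_{w\sim v}1/D_w$. We claim that, for some $\e>0$,
\begin{equation}\label{pair}
 P(G)+P(G-v)\le2-\tfrac1{64}\qquad\text{whenever}\quad D_v>j_1\ \text{ and }\ Q_v\le\e .
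\end{equation}
Run the process from $G$. Because edges are thinned independently, deleting the family of $v$ leaves a process started from $G-v$. For $w$ outside this family, let $\varrho_w$ be the proportion of its neighbours that belong to the family, with $\varrho_w=0$ if $w$ is isolated. The deletion changes $f_z(D_w)$ by at most $C\varrho_w$. Each $\varrho_w$ is a martingale, as in P\'olya's urn, and a new copy of $w$ has mean proportion at most $\varrho_w$. Hence $\ex\sum_w\varrho_w(r)\le e^rQ_v$. By \eqref{PZ} and Markov's inequality, if $\e$ is small, the values of $e^{-\La(z)r}S_z(r)$ for the two processes differ by at least $\frac18$ with probability at least $\frac1{64}$, for every $r$. The same is then true of their limits, which proves \eqref{pair}.

On the event $\{W^*(z)=0\}$, L\'evy's zero--one law gives $P(G_m)\to1$. By \eqref{pair}, it therefore suffices to show that, almost surely, infinitely many vertices satisfy $D_v>j_1$ and $Q_v\le\e$ at birth. Now $\sum_uQ_u=S_0(s)$ and $S_{-\kappa}(s)=o(S_0(s))$. So, given any $j$, at all large times $s$ there is a vertex $u$ with $Q_u\le2$ and $D_u\ge j$. Tag it, and move the tag to the copy at every duplication. With probability $e^{-1}\beta^n/n!$, there are exactly $n$ moves in $[s,s+1]$, all thinned. Condition on this event and on the times of the moves. Between moves, the value $Q$ for the tagged vertex grows at mean rate at most $Q$, because $\tK f_{-1}\le f_{-1}$. Each move multiplies its mean by at most $p$. Thus, at birth, the $n$-th copy $v$ has $\ex Q_v\le2ep^n$, and its degree is stochastically larger than ${\rm Bi}(j,p^n)$. Choosing first $n$ and then $j$ large, a suitable vertex is born in $[s,s+1]$ with conditional probability bounded away from zero. The conditional Borel--Cantelli lemma completes the proof of (1).

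\step{Part (2)}
We may assume that $I$ is bounded, and that one of the expressions in \eqref{plus} is negative on its closure. Fix $\theta\in I$ and $C_1<\infty$. Let $E$ be the event that $N_k(s)\le C_1s^{-1/2}\mu(s,k)$ for all large $s$ and all $k$ with $\theta_{s,k}\in I$. By \eqref{clock}, and since $I$ may be shrunk, it suffices to show that $\pr[E]=0$. If the first expression in \eqref{plus} is negative, then these counts eventually vanish on $E$. By \eqref{tails}, this forces $W(\theta)=0$, which has probability zero.

Suppose instead that $\La(\theta)<\alpha(\theta+\frac12)$. For an interval $J$, define
\[
 \Xi(J):=\limsup_{s\to\infty}e^{-\La(\theta)s}\sum_{k\ge1}k^\theta N_k(s)\one\{\log k-\alpha s\in J+\ell\Z\}.
\]
For $\theta_{s,k}\in I$, strict convexity gives $k^{1+\theta}e^{-\La(\theta)s}\mu(s,k)\le\exp\{-c(\log k-\La'(\theta)s)^2/s\}$. Together with \eqref{tails}, this shows that, on $E$, we have $\Xi(J)\le C_2|J|$ for all $J$, with a non-random constant $C_2$.

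Now fix a non-isolated initial vertex $v$ and a time $s$, condition on $\cF_s$, and let $j:=D_v(s)$. For $w$ in the family that $v$ generates in $[s,s+r]$, let $Z_w$ be the number of thinned copies on the line from $v$ to $w$. Then
\[
 Y'_r:=e^{-(q+\beta p^\theta)r}\sum_wp^{\theta Z_w}
\]
is a martingale with mean $1$. It is bounded in $L^2$, because $q+\beta p^{2\theta}<2(q+\beta p^\theta)$. Let $Y''_r$ be the part of $Y'_r$ that comes from those $w$ with
\[
 \bigl|D_w(s+r)/(je^{\alpha r}p^{Z_w})-1\bigr|\le C_3j^{-1/2}.
\]
The mean of $Y''_r$ is $\pr^\theta_j[\,|X_r/(j\lambda_r)-1|\le C_3j^{-1/2}]$. Given $Z$, the ratio $X_r/(j\lambda_r)$ has mean $1$ and variance at most $2/(j\varpi_r)$. So, for $C_3$ large enough, $\ex Y''_r\ge\frac12$ for all $j$ and $r$. By the Cauchy--Schwarz inequality and Fatou's lemma, with probability at least some $c>0$, we have $Y''_r\ge\frac14$ for infinitely many integers $r$.

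When this happens and $j$ is large, the interval $J$ with centre $\log j-\alpha s$ and length $4C_3j^{-1/2}$ satisfies
\[
 \Xi(J)/|J|\ge c'j^{\theta+1/2}e^{-\La(\theta)s}.
\]
Since $e^{-\alpha s}D_v(s)$ has a positive limit, the right hand side tends to infinity with $s$. Hence $\pr[E\mid\cF_s]\le1-c$ for all large $s$, and so $\pr[E]=0$.

\step{Part (3)}
Let $-1<\theta\le-1+\e$, with $\e$ small. By \eqref{duh}, the limit
\[
 \psi_\theta:=(1+\theta)\lim_{r\to\infty}e^{-\La(\theta)r}T_rf_\theta
\]
exists, and equals $(1+\theta)f_\theta+O(f_{\theta-\kappa})$ for each fixed $\theta$. By \eqref{basicmom}, $\psi_\theta\le2f_\theta$. Also $L\psi_\theta=\La(\theta)\psi_\theta$, so that $K\psi_\theta(j)+j|\nabla\psi_\theta(j)|\le Cf_{-1+\e}(j)$, uniformly in $\theta$. By \eqref{lf} and Fatou's lemma,
\[
 \psi_\theta(1)\ge(1+\theta)\int_0^\infty x^\theta e^{-x}\,dx\ \ex^\theta\varpi_\infty^{1-\theta}\ge c,
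\]
again uniformly in $\theta$, because $\varpi_\infty$ is stochastically smallest when $\theta=-1$, and $\La'(-1)>0$. As $X$ can reach $1$ from any $j\ge1$, each $\psi_\theta(j)$ is bounded away from zero as well.

The martingale $M^\theta_s:=e^{-\La(\theta)s}V_s(\psi_\theta)$ thus has mean at least $c$, and it converges to $(1+\theta)W^*(\theta)$. Its jumps in $[n,n+1]$ are at most $Ce^{-\La(-1)n}\Delta(n+1)$, and the sum of their moduli has mean at most $Ce^{(\La(-1+\e)-\La(-1))n}$. Lemma~\ref{mom}, used with a large exponent, gives $\ex\Delta(n+1)\le Ce^{(\alpha+\e)n}$. By the Burkholder--Davis--Gundy and Cauchy--Schwarz inequalities,
\[
 \ex|M^\theta_{n+1}-M^\theta_n|\le C\exp\bigl\{\tfrac n2\bigl(\alpha+\e+\La(-1+\e)-2\La(-1)\bigr)\bigr\}.
\]
Because $\La(-1)>\alpha$, this is summable if $\e$ is small. Since also $M^\theta_n\le2|V_n|$, the limits $(1+\theta)W^*(\theta)$ are uniformly integrable, with means at least $c$. Each of them therefore exceeds $c/2$ with probability bounded away from zero. By Fatou's lemma, $W(\theta)$ is unbounded as $\theta\downarrow-1$, with positive probability. On $\mathcal B(I)$, however, \eqref{main} implies that $\Psi$, and hence $W$, remains bounded as $\theta\downarrow-1$. This proves (3).
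\end{proof}

\end{document}
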